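\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Dp}{\mathcal{D}^{\mathrm{p}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Lt}{\mathrm{L}}
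\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Ct}{\mathrm{C}_2}
\newcommand{\hC}{{\mathrm{hC}_2}}
\newcommand{\op}{{\mathrm{op}}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the motivic representability of hermitian K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calmès, Harpaz and Nardin proved that symmetric Grothendieck-Witt theory is representable in the stable motivic homotopy category of any regular Noetherian scheme of finite Krull dimension, whether or not $2$ is invertible. We give a short proof, which does not need the bound on the dimension. With respect to the middle perverse t-structure, the duality on the perfect complexes of a regular scheme behaves as it does over a Dedekind ring. Two elementary surgeries then yield both $\Aone$-invariance and the deloopings, with no coniveau filtration, local dévissage or Grothendieck duality.
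\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cohomology theory of smooth schemes comes from a motivic spectrum when it satisfies Nisnevich descent, is $\Aone$-invariant, and can be delooped indefinitely with respect to $\Pone$ within such theories. For hermitian K-theory and schemes on which $2$ is invertible, this was established by Hornbostel~\cite{Hor}. The restriction on $2$ was lifted by Calmès, Harpaz and Nardin~\cite{CHN}, using the theory of Poincaré $\infty$-categories of~\cite{I,II}.

The invariant in question is defined as follows. Let $X$ be a scheme and let $\cL$ be a \emph{twist} on $X$, by which we mean an invertible perfect complex with a $\Ct$-action. The $\infty$-category $\Dp(X)$ of perfect complexes carries the Poincaré structure
\[
Q_{\cL}(M)=\map(M\otimes M,\cL)^{\hC}.
\]
Its Grothendieck-Witt spectrum $\GW(X,\cL)$ is the \emph{symmetric} Grothendieck-Witt spectrum of $X$, written $\GW^{\mathrm s}(X,\cL)$ in~\cite{CHN}. The purpose of this paper is to give a simple proof of the following result.

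\begin{theorem}\label{thm:main}
Let $S$ be a regular Noetherian scheme and $\cL$ a twist on $S$. There is a motivic spectrum $\KQ_{\cL}\in\SH(S)$ with equivalences
\[
\map_{\SH(S)}\big(\Sigma^\infty_{\Pone}X_+,\Sigma^n_{\Pone}\KQ_{\cL}\big)\simeq\GW(X,\cL[n]),\qquad n\in\ZZ,
\]
natural in the smooth $S$-scheme of finite type $X$.
\end{theorem}

For $S$ of finite Krull dimension this is the main theorem of~\cite{CHN} (Theorem~1.0.1 there, made explicit in \S8.1). Nisnevich descent is the easy part. The substance lies in the next statement, where $\GW_Z$ denotes the theory with support in $Z$.

\begin{theorem}\label{thm:invariance}
Let $X$ be a regular Noetherian scheme and $\cL$ a twist on $X$. Push-forward along the zero section and pullback along the projection induce equivalences
\[
\GW(X,\cL)\xrightarrow{\ \simeq\ }\GW_{X\times0}(\Aone_X,\cL[1])
\qquad\text{and}\qquad
\GW(X,\cL)\xrightarrow{\ \simeq\ }\GW(\Aone_X,\cL).
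\]
The same holds for symmetric $\Lt$-theory.
\end{theorem}

The first equivalence supplies the bonding maps of $\KQ_{\cL}$. A formal argument with $\Pone$ reduces both equivalences to one assertion: a Poincaré object on $\Aone_X$ on which the coordinate $z$ acts nilpotently is cobordant to one pushed forward from $X$. Over a field this is classical. One first moves the object into a single degree. If then $z^n=0$ with $n\geq2$, the image of $z^{n-1}$ is isotropic, and sub-Lagrangian reduction lowers $n$. Over a Dedekind ring the reduction still works if the image is replaced by its saturation. In higher dimension it appears to break down, since the dual of a coherent sheaf is spread over many degrees.

Our observation is that this failure is due only to the choice of t-structure. For the middle perverse t-structure, the duality $\D$ of \emph{any} regular Noetherian scheme satisfies
\[
\D(\cC_{\geq0})\subseteq\cC_{\leq0}\qquad\text{and}\qquad\D(\cC_{\leq0})\subseteq\cC_{\geq-1},
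\]
just as for the standard t-structure of a Dedekind ring (Proposition~\ref{prop:t}). These two inclusions suffice to run the classical argument, globally and for all shifts of the duality at once (Proposition~\ref{prop:surgery}). Both propositions are proved in full below, each in about half a page.

\subsection*{Relation to other work}

In~\cite{CHN}, $\Aone$-invariance is deduced from dévissage for arbitrary closed embeddings of regular schemes. That proof uses Grothendieck duality to make push-forwards into Poincaré functors and checks their compatibility with composition. It then passes to local rings through a coniveau filtration by Poincaré $\infty$-categories. There it uses local duality to identify $\Lt$-groups with Witt groups of finite length modules, and concludes by~\cite{QSS}. None of these steps occurs here, and neither do Karoubi-localising invariants or a motivic realisation functor. We do take two ideas from~\cite{CHN}: a boundedness argument in the proof of localisation (\S4.2 there), and the use of $\Pone$ to link dévissage with $\Aone$-invariance (\S6.3 there). That paper also contains results which we do not reprove, among them general dévissage, the theory over singular bases, base change and purity. Hoyois and Land~\cite{HL} have since extended much of it to derived schemes and non-$\Aone$-invariant motivic spectra; for $\Aone$-invariance they refer to~\cite{CHN}.

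The t-structure we use is not new. It is a case of the perverse coherent t-structures of Deligne and Arinkin--Bezrukavnikov~\cite{AB}, and its behaviour under duality on a regular scheme was described by Kashiwara~\cite[\S4]{Kas}. Our construction of its truncations follows Deligne's argument. The reduction of the nilpotence exponent over a Dedekind ring is due to Ranicki~\cite[Proposition~41.3]{Ran} and Connolly--Ranicki~\cite[Proposition~11]{CR}. Surgery by truncation is used in~\cite[\S1.3]{III}, and Witt groups of hearts of self-dual t-structures are studied in~\cite{SW}. What is new here, as far as we know, is the combination of Kashiwara's t-structure with Ranicki's reduction. Finally, building the spectrum by multiplication with a Koszul form is the usual method when $2$ is invertible; see~\cite{PW} and~\cite[\S7]{HJNY}.

\subsection*{Conventions}

We grade homologically, write $\map$ for mapping spectra and put $\Hom=\pi_0\map$. An object is $n$-truncated if $\pi_i=0$ for $i>n$, and $n$-connective if $\pi_i=0$ for $i<n$. All functors are derived. A \emph{regular scheme} is a regular Noetherian scheme, not necessarily separated or finite dimensional. Pullbacks of a twist $\cL$ are again denoted by $\cL$.

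\section{Recollections}

This section lists the general facts used in the proof of Theorem~\ref{thm:invariance}, and constructs push-forward along the zero section. No result of~\cite{CHN} is used in this paper.

\subsection{Poincaré $\infty$-categories}

Let $(\cC,Q)$ be a Poincaré $\infty$-category in the sense of~\cite{I}, with duality $\D$. A form $q\in\Omega^\infty Q(M)$ has an underlying map $q_\sharp\colon M\to\D M$, and $(M,q)$ is a Poincaré object if $q_\sharp$ is an equivalence. We need three facts.

\begin{itemize}
\item[(P1)] \emph{Quotients} \cite[\S1.1]{II}. Let $\cC'\subseteq\cC$ be a thick subcategory closed under $\D$. The left Kan extension $\Psi$ of $Q$ to the Verdier quotient $\cC/\cC'$ is a Poincaré structure, and $(\cC',Q)\to(\cC,Q)\to(\cC/\cC',\Psi)$ is a Poincaré-Verdier sequence.

\item[(P2)] \emph{Invariants} \cite[Main Theorem and \S4.4]{II}. The functors $\K$, $\Lt$ and $\GW$ take Poincaré-Verdier sequences to fibre sequences of spectra, and there is a natural fibre sequence $\K_{\hC}\to\GW\to\Lt$. The group $\Lt_n(\cC,Q)$ consists of the cobordism classes of Poincaré objects of $(\cC,\Sigma^{-n}Q)$.

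\item[(P3)] \emph{Algebraic surgery} \cite[\S2.4]{II}. Let $(M,q)$ be a Poincaré object and $N\to M\xrightarrow{\pi}I$ an exact sequence. Put $u=q_\sharp^{-1}\circ\D\pi\colon\D I\to M$, so that $(u^*q)_\sharp=\pi u$. If $u^*q$ vanishes in $\pi_0Q(\D I)$, then $u$ has a lift $\D I\to N$ whose cofibre underlies a Poincaré object cobordant to $(M,q)$.
\end{itemize}

\begin{remark}\label{rem:symmetric}
A quadratic functor $Q$ with bilinear part $B$ is called \emph{symmetric} if $Q(M)\to B(M,M)^{\hC}$ is always an equivalence. This property is preserved by precomposition with exact functors. A Poincaré functor $f$ between symmetric Poincaré $\infty$-categories acts on forms by the homotopy fixed points of
\[
\map(M,\D M)\to\map(fM,f\D M)\simeq\map(fM,\D fM).
\]
In particular, $f$ is an equivalence as soon as its underlying exact functor is.
\end{remark}

\subsection{Perfect complexes}

Let $X$ be a regular scheme. Then $\Dp(X)$ consists of the bounded complexes with coherent homotopy sheaves, so it is closed under the standard truncations. For $Z\subseteq X$ closed, $\Dp_Z(X)$ denotes the subcategory of complexes supported in $Z$.

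\begin{itemize}
\item[(S1)] Restriction induces an equivalence $\Dp(X)/\Dp_Z(X)\simeq\Dp(X\smallsetminus Z)$. It is fully faithful by~\cite[\S5.2]{TT}, and then essentially surjective because coherent sheaves extend.

\item[(S2)] If $f\colon V\to X$ is étale of finite type and an isomorphism over $Z_{\mathrm{red}}$, then $f^*\colon\Dp_Z(X)\to\Dp_{f^{-1}Z}(V)$ is an equivalence \cite[Theorem~2.6.3]{TT}.

\item[(S3)] Let $\bar p\colon\Pone_X\to X$ be the projection. The functors $\bar p^*$ and $\lambda=\bar p^*(-)\otimes\cO(1)$ are fully faithful, and the image of $\bar p^*$ is the kernel of the right adjoint $r=\bar p_*(-\otimes\cO(-1))$ of $\lambda$ \cite[Theorem~3.3]{Kha}.

\item[(S4)] The map $\K(X)\to\K(\Aone_X)$ is an equivalence (Quillen; see \cite[Proposition~6.8]{TT}).

\item[(S5)] If $G$ is a finitely generated module over a regular local ring $R$, then $\Ext^j_R(G,R)=0$ unless $\operatorname{codim}\operatorname{supp}G\leq j\leq\dim R$ \cite[\S\S16, 17 and 19]{Mat}.
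\end{itemize}

For a twist $\cL$ on $X$ we write $\cP(X,\cL)=(\Dp(X),Q_{\cL})$ and $\cP_Z(X,\cL)=(\Dp_Z(X),Q_{\cL})$. These are symmetric Poincaré $\infty$-categories with duality $\D M=M^\vee\otimes\cL$, and $\Sigma^nQ_{\cL}=Q_{\cL[n]}$. For $F\in\{\K,\Lt,\GW\}$ we denote their images under $F$ by $F(X,\cL)$ and $F_Z(X,\cL)$.

\subsection{Products and the zero section}\label{subsec:products}

The spectrum $Q_{\cL}(M)$ is the mapping spectrum from $\operatorname{Sq}(M)=M\otimes M$ to $\cL$ in $\operatorname{Fun}(\mathrm{B}\Ct,\Dp(X))$. The functor $\operatorname{Sq}$ is defined for any symmetric monoidal $\infty$-category, is natural in it, and is itself symmetric monoidal. Naturality makes $\cP(-,\cL)$ a presheaf of Poincaré $\infty$-categories under pullback. Monoidality gives products. Namely, let $Y$ be smooth of finite type over $\ZZ$ and let $(B,b)$ be a Poincaré object of $\cP(Y,\cO[k])$. Sending $M$ to $M\boxtimes B$, and a form $q$ to
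\[
\operatorname{Sq}(M\boxtimes B)\simeq\operatorname{Sq}(M)\boxtimes\operatorname{Sq}(B)\xrightarrow{q\boxtimes b}\cL[k],
\]
defines a hermitian functor $\cP(X,\cL)\to\cP(X\times Y,\cL[k])$, natural under pullback in $X$ and compatible with shifts of $\cL$. It is Poincaré because $\mathrm{id}\boxtimes b_\sharp\colon\D M\boxtimes B\to\D M\boxtimes\D B\simeq\D(M\boxtimes B)$ is an equivalence.

\begin{construction}\label{con:sigma}
Take $Y=\Aone=\operatorname{Spec}\ZZ[z]$ and $\beta=\cO/z$. The multiplication of the commutative algebra $\beta$, followed by the boundary map of $\cO\xrightarrow{z}\cO\to\beta$, is a $\Ct$-equivariant map
\[
\beta\otimes\beta\to\beta\to\cO[1].
\]
This form is Poincaré. Indeed, the dual of $\beta$ is the module $\Ext^1(\beta,\cO)\cong\ZZ$, and the adjoint of the form sends $1$ to the boundary map, which is a generator. The product with $\beta$ is thus a Poincaré functor
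\[
\sigma\colon\cP(X,\cL)\to\cP_{X\times0}(\Aone_X,\cL[1]),
\]
natural in $X$. Its underlying exact functor is push-forward along the zero section.
\end{construction}

\section{Nisnevich descent}

On regular schemes, descent follows quickly from the possibility of truncating perfect complexes.

\begin{proposition}[Localisation]\label{prop:loc}
Let $X$ be a regular scheme with a twist $\cL$, and let $Z\subseteq X$ be closed with complement $U$. Then $\cP_Z(X,\cL)\to\cP(X,\cL)\to\cP(U,\cL)$ is a Poincaré-Verdier sequence.
\end{proposition}

\begin{proof}
By (P1) and (S1) we must show that the Poincaré structure on $U$ is left Kan extended from $X$. Fix $M\in\Dp(X)$, and let $\cI$ be the cofiltered $\infty$-category of maps $M'\to M$ in $\Dp(X)$ which are equivalences over $U$. Maps in a Verdier quotient are computed by
\[
\map(M|_U,N|_U)\simeq\colim_{M'\in\cI^{\op}}\map(M',N),
\]
see~\cite[Theorem~I.3.3]{NS}. It follows that the left Kan extension of any presheaf of spectra $\Phi$ on $\Dp(X)$ takes the value $\colim\Phi(M')$ at $M|_U$, as both expressions preserve colimits in $\Phi$ and agree on representables. Applying the formula in both variables, and using that the diagonal of $\cI^{\op}$ is cofinal, we also get $\colim\map(M',\D M')\simeq\map(M|_U,\D M|_U)$. It remains to see that this last colimit commutes with $(-)^{\hC}$.

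Choose $a$ and $b$ such that $M$ is $a$-connective and $\cL$ is $b$-truncated. The inclusion of the full subcategory $\cI'\subseteq\cI$ on the $a$-connective $M'$ has the right adjoint $\tau_{\geq a}$. Hence $(\cI')^{\op}$ is filtered and cofinal in $\cI^{\op}$. For $M'\in\cI'$ the spectrum $\map(M',\D M')=\map(M'\otimes M',\cL)$ is $(b-2a)$-truncated. On such spectra any given homotopy group of $(-)^{\hC}$ is computed by the limit over a fixed finite skeleton of $\mathrm{B}\Ct$, and so commutes with filtered colimits.
\end{proof}

\begin{corollary}[Nisnevich descent]\label{cor:nis}
Let $S$ be a regular scheme with a twist $\cL$. Then $\GW(-,\cL)$ is a Nisnevich sheaf on the category $\mathrm{Sm}_S$ of smooth $S$-schemes of finite type.
\end{corollary}

\begin{proof}
A presheaf is a Nisnevich sheaf if it vanishes on the empty scheme and takes elementary Nisnevich squares to cartesian squares \cite[Theorem~3.2.5]{AHW}. The first condition is clear. Consider the square given by $Z\subseteq X$ and $f\colon V\to X$ as in (S2). By Proposition~\ref{prop:loc} and (P2), the map between the fibres of the two open restrictions is $\GW_Z(X,\cL)\to\GW_{f^{-1}Z}(V,\cL)$. This is an equivalence by (S2) and Remark~\ref{rem:symmetric}.
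\end{proof}

\section{Dévissage along the zero section}

The aim of this section is the following statement, which is the core of the paper.

\begin{theorem}\label{thm:surjective}
For every regular scheme $X$ with a twist $\cL$, the functor $\sigma$ of Construction~\ref{con:sigma} is surjective on all $\Lt$-groups.
\end{theorem}

\subsection{The middle perverse t-structure}

\begin{definition}
Let $\cC$ be a stable $\infty$-category with a duality $\D$. We call a t-structure on $\cC$ \emph{Dedekind} if $\D(\cC_{\geq0})\subseteq\cC_{\leq0}$ and $\D(\cC_{\leq0})\subseteq\cC_{\geq-1}$.
\end{definition}

\begin{proposition}[cf.\ {\cite[\S4]{Kas}}]\label{prop:t}
Let $Y$ be a regular scheme with a twist $\cL$, and let $Z\subseteq Y$ be closed. Then $\cC=\Dp_Z(Y)$ has a t-structure which is Dedekind for $\D=(-)^\vee\otimes\cL$.
\end{proposition}

\begin{proof}
In this proof $\pi_i$ and $\tau$ refer to the standard t-structure. We may assume that $Y$ is connected, so that $\cL$ is a line bundle placed in some degree $\ell$. For $y\in Y$ put $\delta(y)=\ell-\dim\cO_{Y,y}$, and define
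\begin{align*}
\cU&=\{M\in\cC: \pi_i(M)_y\neq0\text{ implies }2i\geq\delta(y)\},\\
\cU^+&=\{M\in\cC: \pi_i(M)_y\neq0\text{ implies }2i>\delta(y)\},
\end{align*}
and $\cV=\D(\cU^+)$. These classes are closed under extensions, and $\cU[1]\subseteq\cU^+\subseteq\cU$. We claim that $\cC_{\geq0}=\cU$ and $\cC_{\leq-1}=\cV$ form a t-structure. It is then Dedekind, since
\[
\D(\cC_{\geq0})\subseteq\D(\cU^+[-1])=\cC_{\leq0}
\qquad\text{and}\qquad
\D(\cC_{\leq0})=\cU^+[-1]\subseteq\cC_{\geq-1}.
\]
Clearly $\cU[1]\subseteq\cU$ and $\cV[-1]\subseteq\cV$, so two axioms remain. Both use that, for a coherent sheaf $G$,
\begin{equation}\label{eq:ext}
\pi_m\D(G[i])_y\cong\Ext^{\ell-i-m}(G_y,\cO_{Y,y}).
\end{equation}

\emph{Orthogonality.} Let $M\in\cU$, $N\in\cU^+$ and $E=M\otimes N$. The stalks $M_y$ and $N_y$ are $\lceil\delta(y)/2\rceil$-connective and $(\lfloor\delta(y)/2\rfloor+1)$-connective respectively, so $E_y$ is $(\delta(y)+1)$-connective. In other words, the support of $\pi_iE$ has codimension greater than $\ell-i$. By~\eqref{eq:ext} and (S5), each $\D((\pi_iE)[i])$ is $(-1)$-truncated, and hence so is $\D E$. Therefore $\Hom(M,\D N)=\Hom(\cO_Y,\D E)=0$.

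\emph{Truncations.} Write $\mathcal A*\mathcal B$ for the class of middle terms of exact sequences $A\to M\to B$ with $A\in\mathcal A$ and $B\in\mathcal B$. This operation is associative. We show that each $M\in\cC$ lies in $\cU*\cV$, by Noetherian induction on its support $W$, which we may assume non-empty. Choose $\eta\in W$ with $d=\delta(\eta)$ maximal. Then a complex supported in $W$ lies in $\cU$ if it is $\lceil d/2\rceil$-connective, and in $\cU^+$ if it is $(\lfloor d/2\rfloor+1)$-connective. Put
\[
A=\tau_{\geq\lceil d/2\rceil}M\in\cU,\qquad
M'=\tau_{\leq\lceil d/2\rceil-1}M,\qquad
N=\tau_{\geq\lfloor d/2\rfloor+1}\D M'\in\cU^+.
\]
By~\eqref{eq:ext} and (S5), the stalk $\D(G[i])_\eta$ is $(d-i)$-connective for every coherent $G$. So $(\D M')_\eta$ is $(\lfloor d/2\rfloor+1)$-connective, and $N\to\D M'$ is an equivalence at $\eta$. The fibre $M''$ of the dual map $M'\to\D N$ is thus supported in a proper closed subset of $W$. By induction $M''\in\cU*\cV$, whence
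\[
M\in\{A\}*\{M''\}*\{\D N\}\subseteq\cU*\cU*\cV*\cV=\cU*\cV.\qedhere
\]
\end{proof}

\subsection{Surgery on a nilpotent endomorphism}

\begin{proposition}\label{prop:surgery}
Let $(\cC,Q)$ be a symmetric Poincaré $\infty$-category with a Dedekind t-structure. Let $z$ be a natural endomorphism of the identity of the homotopy category of $\cC$ such that, for each $M$, the map $z_M$ is nilpotent and $\D(z_M)=z_{\D M}$. Then every Poincaré object is cobordant to one whose underlying object $M$ lies in the heart and satisfies $z_M=0$.
\end{proposition}

\begin{proof}
Truncations and connectivity now refer to the given t-structure. Note that a connective Poincaré object $M$ lies in the heart, because $M\simeq\D M\in\cC_{\leq0}$.

\emph{Moving into the heart.} Let $(M,q)$ be a Poincaré object, and consider the exact sequence $N\to M\to I$ with $N=\tau_{\geq0}M$ and $I=\tau_{\leq-1}M$. Then $\D I$ is connective, so $Q(\D I)=\map(\D I,I)^{\hC}$ is $(-1)$-truncated and (P3) applies. The resulting Poincaré object $\cof(\D I\to N)$ is connective, and hence lies in the heart.

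\emph{Lowering the exponent.} Suppose now that $M$ lies in the heart and that $z_M^n=0$ with $n\geq2$. Put $f=z^{n-1}$, so that $f_M^2=0$. In the heart, factor $f_M$ as an epimorphism $\pi\colon M\to I$ followed by a monomorphism $\iota\colon I\to M$, and let $N=\ker\pi$. Then $f_N=0$ and $\pi f_M=0$.

The object $\D I$ lies in the heart. Indeed, it belongs to $\cC_{\leq0}$, and in the exact sequence
\[
\D M\to\D I\to\D(\operatorname{coker}\iota)[1]
\]
both outer terms are connective. For $u=q_\sharp^{-1}\circ\D\pi$ we compute
\[
\iota\circ\pi u=f_M\circ q_\sharp^{-1}\circ\D\pi=q_\sharp^{-1}\circ f_{\D M}\circ\D\pi=q_\sharp^{-1}\circ\D(\pi f_M)=0.
\]
As $\iota$ is a monomorphism, $(u^*q)_\sharp=\pi u=0$. Moreover $\map(\D I,I)$ is $0$-truncated, so $\pi_0Q(\D I)=\Hom(\D I,I)^{\Ct}$ injects into $\Hom(\D I,I)$. Thus $u^*q=0$, and (P3) gives a cobordant Poincaré object $M'=\cof(\D I\to N)$. It is connective, so it lies in the heart, where it is a quotient of $N$. Hence $z_{M'}^{n-1}=0$, and we conclude by induction on $n$.
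\end{proof}

\begin{remark}
The second step uses that a symmetric form on $\D I$ is determined by its underlying map. This fails for quadratic forms, and quadratic $\Lt$-theory is indeed not $\Aone$-invariant, even over $\ZZ$; see~\cite{CR}.
\end{remark}

\subsection{End of the proof of surjectivity}

\begin{proof}[Proof of Theorem~\ref{thm:surjective}]
Shifting $\cL$, it suffices to treat $\Lt_0$. The coordinate $z$ acts on every object of $\Dp_{X\times0}(\Aone_X)$, compatibly with the duality. The action is nilpotent, because $\Hom(M,M)[z^{-1}]=\Hom(M,M[z^{-1}])=0$ for $M$ perfect and supported on the zero section. By Propositions~\ref{prop:t} and~\ref{prop:surgery}, each class is therefore represented by a Poincaré object $(M,q)$ such that $z_M=0$ and $\map(M,M)$ is $0$-truncated. We show that such an object lies in the image of $\sigma$.

Let $p\colon\Aone_X\to X$ be the projection and put $A=p_*M$. The homotopy sheaves of $M$ are killed by $z$, so those of $A$ are coherent and $A$ is perfect. Like any complex of $\cO_X[z]$-modules, $M$ is the cofibre of
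\[
z-p^*p_*(z_M)\colon p^*A\to p^*A.
\]
Since $z_M=0$, we get $M\simeq\cof(z\colon p^*A\to p^*A)=\sigma A$.

To descend the form, map the exact sequence $p^*A\to p^*A\to\sigma A$ into $\sigma\D A$. Using $p_*\sigma\simeq\mathrm{id}$, we obtain a fibre sequence
\[
\map(\sigma A,\sigma\D A)\xrightarrow{p_*}\map(A,\D A)\to\map(A,\D A)
\]
whose first map has the section $\sigma$. Hence
\[
\map(\sigma A,\sigma\D A)\simeq\map(A,\D A)\oplus\Omega\map(A,\D A),
\]
with $\sigma$ the inclusion of the first summand. The left side is $0$-truncated, as $\sigma\D A\simeq\D M\simeq M$. So the first summand is $0$-truncated, and the second is then $(-1)$-truncated. Thus $\sigma$ becomes an equivalence after applying $\Omega^\infty$. Taking homotopy fixed points as in Remark~\ref{rem:symmetric}, we find $\Omega^\infty Q_{\cL}(A)\simeq\Omega^\infty Q_{\cL[1]}(\sigma A)$. So $q$ comes from a form on $A$, which is Poincaré because $\sigma$ is conservative.
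\end{proof}

\section{The projective line and $\Aone$-invariance}

We now use the projective line to show that $\sigma$ is split injective and to relate it to $\Aone$-invariance.

\begin{proposition}\label{prop:P1}
Let $X$ be a regular scheme with a twist $\cL$, and let $F\in\{\K,\Lt,\GW\}$. Then $F(\sigma)$ admits a retraction, and
\[
\cof F(\sigma)\simeq\fib\big[F(X,\cL[1])\xrightarrow{p^*}F(\Aone_X,\cL[1])\big].
\]
\end{proposition}

\begin{proof}
The functor $r$ of (S3) has the fully faithful left adjoint $\lambda$. It is therefore a Verdier projection, and left Kan extension along it is precomposition with $\lambda$. By (S3), (P1) and Remark~\ref{rem:symmetric}, we get a Poincaré-Verdier sequence
\[
\cP(X,\cL[1])\xrightarrow{\bar p^*}\cP(\Pone_X,\cL[1])\xrightarrow{r}(\Dp(X),\Psi)
\]
in which $\Psi=Q_{\cL[1]}\circ\lambda$ is symmetric. By (S2) we may also form the composite
\[
\bar\sigma\colon\cP(X,\cL)\xrightarrow{\sigma}\cP_{X\times0}(\Aone_X,\cL[1])\simeq\cP_{X\times0}(\Pone_X,\cL[1])\subseteq\cP(\Pone_X,\cL[1]).
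\]
Its underlying functor is push-forward along the zero section, on which $\cO(-1)$ is trivial. So the underlying functor of $r\bar\sigma$ is equivalent to the identity, and $r\bar\sigma$ is an equivalence of Poincaré $\infty$-categories by Remark~\ref{rem:symmetric}. This provides the retraction. It also shows that $F(\bar\sigma)$ splits the fibre sequence obtained from the first display, so that $\bar p^*$ induces an equivalence $F(X,\cL[1])\simeq\cof F(\bar\sigma)$.

Finally, the factorisation of $\bar\sigma$ and Proposition~\ref{prop:loc} give a fibre sequence
\[
\cof F(\sigma)\to\cof F(\bar\sigma)\to F\big(\Pone_X\smallsetminus(X\times0),\cL[1]\big).
\]
The scheme on the right is an affine line over $X$, and the second map has just been identified with pullback from $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
The map $\K(\sigma)$ is an equivalence by Proposition~\ref{prop:P1} and (S4). The map $\Lt(\sigma)$ is injective on homotopy groups by Proposition~\ref{prop:P1} and surjective by Theorem~\ref{thm:surjective}. By the fibre sequence $\K_{\hC}\to\GW\to\Lt$, the map $\GW(\sigma)$ is an equivalence as well. Applying this and Proposition~\ref{prop:P1} to the twist $\cL[-1]$ gives the $\Aone$-invariance of $\GW$ and of $\Lt$.
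\end{proof}

\section{The representing motivic spectrum}

It remains to assemble the spectrum. We then record that its multiplicative structure can be added formally.

\subsection{Construction of the spectrum}

Let $\mathrm{H}(S)$ be the $\infty$-category of $\Aone$-invariant Nisnevich sheaves of spectra on $\mathrm{Sm}_S$. The pointed motivic space $\Pone$ is equivalent to $T=\Aone/\mathbb{G}_m$, whose loop functor on $\mathrm{H}(S)$ is
\[
(\Omega_TE)(X)=\fib\big[E(\Aone_X)\to E(\mathbb{G}_m\times X)\big].
\]
The $\infty$-category $\SH(S)$ is obtained from $\mathrm{H}(S)$ by inverting $T$, and it is the limit of the tower of functors $\Omega_T$; see~\cite[\S2]{Rob}. Thus a sequence $(E_n)_{n\in\ZZ}$ in $\mathrm{H}(S)$ with equivalences $E_n\simeq\Omega_TE_{n+1}$ defines a motivic spectrum $E$, and $\map(\Sigma_T^\infty X_+,\Sigma_T^nE)\simeq E_n(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
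Every $X\in\mathrm{Sm}_S$ is regular. The presheaves $E_n=\GW(-,\cL[n])$ therefore belong to $\mathrm{H}(S)$, by Corollary~\ref{cor:nis} and Theorem~\ref{thm:invariance}. That theorem and Proposition~\ref{prop:loc} give equivalences
\[
E_n(X)\xrightarrow{\ \sigma\ }\GW_{X\times0}(\Aone_X,\cL[n+1])\longrightarrow(\Omega_TE_{n+1})(X),
\]
natural in $X$. The resulting motivic spectrum is the required $\KQ_{\cL}$.
\end{proof}

The same proof, with $\Lt$ in place of $\GW$, shows that symmetric $\Lt$-theory is representable.

\subsection{The ring structure}

For this complement we follow the method of~\cite[\S7]{HJNY}, and use two further general results. First, $\GW$ is a lax symmetric monoidal functor on Poincaré $\infty$-categories~\cite{IV}. Second, let $\alpha\colon c\to\mathbf{1}$ be a map in a presentably symmetric monoidal $\infty$-category $\mathcal M$, and call an object $A$ \emph{periodic} if $\alpha^*\colon A\to A^c$ is an equivalence. Then every periodic commutative algebra in $\mathcal M$ lifts, along the right adjoint $\mathcal M[c^{-1}]\to\mathcal M$, to a periodic commutative algebra \cite[Proposition~3.2]{Hoy}.

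\begin{corollary}
For $\cL=\cO_S$, the spectrum in Theorem~\ref{thm:main} can be chosen to be a motivic $\mathbb{E}_\infty$-ring spectrum.
\end{corollary}

\begin{proof}
The functor $Q_{\cO}=\map(\operatorname{Sq}(-),\cO)$ is lax symmetric monoidal, naturally in $X$, and the unit and tensor product of $\Dp(X)$ respect duals. So $\cP(-,\cO)$ is a presheaf of commutative algebras in Poincaré $\infty$-categories \cite[\S5]{I}, and $E_0$ is a commutative algebra in $\mathrm{H}(S)$.

The swap acts trivially on the square of $\omega=\ZZ[-2]$, which is thus a Poincaré object of $\cP(\operatorname{Spec}\ZZ,\cO[-4])$. By Remark~\ref{rem:symmetric}, the product with $\omega$ gives equivalences $E_n\simeq E_{n-4}$. The Poincaré object $\beta^{\boxtimes4}\boxtimes\omega$ on $\mathbb{A}^4$ is supported at the origin. It therefore defines an $E_0$-cohomology class of $\mathbb{A}^4/(\mathbb{A}^4\smallsetminus0)\simeq T^{\wedge4}$, that is, an $E_0$-module map $\alpha\colon c=T^{\wedge4}\otimes E_0\to E_0$. Multiplication by this class is induced by the product with that Poincaré object. It is hence the composite equivalence $E_0\simeq\Omega_T^4E_4\simeq\Omega_T^4E_0$.

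So $E_0$ is periodic in $\mathcal M=\operatorname{Mod}_{E_0}(\mathrm{H}(S))$, and lifts to a periodic commutative algebra in $\mathcal M[c^{-1}]$. The symmetric monoidal functor $\mathrm{H}(S)\to\mathcal M[c^{-1}]$ inverts $T$ and so extends to $\SH(S)$. The right adjoint of this extension carries the lift to a commutative algebra $E\in\SH(S)$ with $\Omega_T^\infty E\simeq E_0$ and $\Omega_T^4E\simeq E$. For $n\in\ZZ$ and $4k\geq n$ we conclude that
\[
\Omega_T^\infty\Sigma_T^nE\simeq\Omega_T^{4k-n}E_0\simeq E_{n-4k}\simeq E_n.\qedhere
\]
\end{proof}

\begin{thebibliography}{CDH+IV}

\bibitem[AB]{AB} D. Arinkin and R. Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010), 3--29.

\bibitem[AHW]{AHW} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\Aone$-homotopy theory, I: Vector bundles}, Duke Math. J. \textbf{166} (2017), 1923--1953.

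\bibitem[CDH+I]{I} B. Calmès, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus and W. Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I: Foundations}, Selecta Math. \textbf{29} (2023); arXiv:2009.07223.

\bibitem[CDH+II]{II} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}, arXiv:2009.07224.

\bibitem[CDH+III]{III} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories III: Grothendieck-Witt groups of rings}, arXiv:2009.07225.

\bibitem[CDH+IV]{IV} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories IV: Karoubi-Grothendieck-Witt theory}, arXiv:2611.13248.

\bibitem[CHN]{CHN} B. Calmès, Y. Harpaz and D. Nardin, \emph{A motivic spectrum representing hermitian K-theory}, arXiv:2402.15136.

\bibitem[CR]{CR} F. Connolly and A. Ranicki, \emph{On the calculation of UNil}, Adv. Math. \textbf{195} (2005), 205--258; numbering as in arXiv:math/0304016.

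\bibitem[Hor]{Hor} J. Hornbostel, \emph{$\Aone$-representability of hermitian K-theory and Witt groups}, Topology \textbf{44} (2005), 661--687.

\bibitem[Hoy]{Hoy} M. Hoyois, \emph{Cdh descent in equivariant homotopy K-theory}, Doc. Math. \textbf{25} (2020), 457--482.

\bibitem[HJNY]{HJNY} M. Hoyois, J. Jelisiejew, D. Nardin and M. Yakerson, \emph{Hermitian K-theory via oriented Gorenstein algebras}, arXiv:2103.15474.

\bibitem[HL]{HL} M. Hoyois and M. Land, \emph{Grothendieck--Witt theory of derived schemes}, arXiv:2508.08905.

\bibitem[Kas]{Kas} M. Kashiwara, \emph{Self-dual t-structure}, Publ. Res. Inst. Math. Sci. \textbf{52} (2016), 271--295; arXiv:1507.03384.

\bibitem[Kha]{Kha} A. A. Khan, \emph{Algebraic K-theory of quasi-smooth blow-ups and cdh descent}, Ann. H. Lebesgue \textbf{3} (2020), 1091--1116.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

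\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[PW]{PW} I. Panin and C. Walter, \emph{On the motivic commutative ring spectrum $\mathbf{BO}$}, arXiv:1011.0650.

\bibitem[QSS]{QSS} H.-G. Quebbemann, W. Scharlau and M. Schulte, \emph{Quadratic and hermitian forms in additive and abelian categories}, J. Algebra \textbf{59} (1979), 264--289.

\bibitem[Ran]{Ran} A. Ranicki, \emph{High-dimensional knot theory}, Springer, 1998.

\bibitem[Rob]{Rob} M. Robalo, \emph{K-theory and the bridge from motives to noncommutative motives}, Adv. Math. \textbf{269} (2015), 399--550.

\bibitem[SW]{SW} J. Schürmann and J. Woolf, \emph{Witt groups of abelian categories and perverse sheaves}, arXiv:1803.06755.

\bibitem[TT]{TT} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkhäuser, 1990, 247--435.

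\end{thebibliography}

\end{document}
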